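\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Nonlinear steepest descent asymptotics for the semiclassical focusing NLS:
Global continuation in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semiclassical limit of the focusing Nonlinear Schr\"odinger equation (NLS) is governed by a $g$-function, which has to satisfy a scalar Riemann--Hilbert problem, modulation equations and sign inequalities. Tovbis and Venakides showed that such a function can be continued along a path in the $x,t$ plane, provided that its contour avoids the singularities of the scattering data $f_0$ and that its branchpoints stay bounded and away from the real axis.

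We prove that, under natural assumptions on $f_0$ alone, both conditions on the branchpoints hold automatically. The $g$-function is unique and is continuously differentiable in $x,t$ through regular breaks of any degeneracy. If $f_0$ is analytic in the upper half-plane, the $g$-function exists for all $x,t$, and its genus is at most the number of real zeros of $\Im f_0$. The condition on the singularities cannot be removed.

We also obtain asymptotics of the NLS solution $q$ defined by $f_0$ that hold uniformly across all regular breaks: $q$ stays bounded, $|q|^2$ has a continuous weak limit, and every local limit of $q$ is a finite-gap solution. The proofs treat the sign distribution as a harmonic map into a tree with three legs.
\end{abstract}

\section{Introduction}

The nonlinear steepest descent method \cite{DZ} and the $g$-function mechanism \cite{DVZ} reduce the asymptotics of a matrix Riemann--Hilbert problem (RHP) to a scalar problem with a free contour. For the focusing NLS
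\begin{equation}\label{NLS}
i\e q_t+\e^2q_{xx}+2|q|^2q=0,\qquad \e\to0,
\end{equation}
this contour moves in the complex plane, and the number of its arcs changes on breaking curves in the $x,t$ plane \cite{KMM,TVZ1}. The main difficulty is to show that the scalar problem has a solution with the correct signs.

This was done for all $t\ge0$ for one explicit family of radiative data in \cite{TVZ1}, and up to the first break for a wide class of radiative data in \cite{TVZ2}. The regular continuation principle of Tovbis and Venakides \cite{TV} carries a solution along a path in the $x,t$ plane under three hypotheses on the unknown solution: the contour avoids the singularities of the data, the branchpoints are bounded, and they stay away from $\R$. Its proof crosses the generic breaking points and deforms the path around the degenerate ones. Related continuation results are given in \cite{B,BT2} for polynomial fields, and in \cite{BV1} for a parameter of the initial data. In this paper we remove the last two hypotheses and treat all regular breaks at once. We first describe the setting.

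Let $\HH$ be the upper half-plane and $I=(\mu_-,\mu_+)$ a bounded interval. The singularities of the data, including branchcuts, are contained in $E=E_1\cup E_2$, where $E_1,E_2$ are disjoint closed subsets of $\overline\HH$, possibly empty. Put $S=\HH\setminus E$. A {\em contour} is a simple piecewise $C^1$ arc $\g$ from $\mu_+$ to $\mu_-$, transversal to $\R$ and otherwise lying in $S$, such that $E_1$ is inside and $E_2$ is outside $\g\cup\bar\g$. We assume the following throughout.

\begin{itemize}
\item[(A1)] A contour exists. The sets $S$, $E_1\cup I$ and $E_2\cup(\R\setminus\bar I)\cup\{\infty\}$ are connected. The function $f_0$ is analytic in $S$.
\item[(A2)] $\Im f_0$ is continuous up to $\R\setminus E$. There the function $w(s)=\sign(\mu_+-s)\Im f_0(s)$ is locally Lipschitz, is negative outside $\bar I$, and vanishes at $\mu_\pm$. Near each zero of $w$, the derivative $w'$ is H\"older continuous and nonzero.
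\item[(A3)] Either $E$ is bounded and $\Im f_0(z)=\kappa\Re z+O(1)$ as $z\to\infty$, with $\kappa>0$, or $E_2$ contains all $z\in\overline\HH$ of large modulus.
\end{itemize}

The sign condition is the usual one, see \cite{TVZ2,TV2}. The data of \cite{TVZ1} with $\mu>0$ satisfy (A1)--(A3), see \eqref{sech}. Every $w$ as in (A2) with $w(s)=-\kappa|s|+O(1)$ defines, by the Poisson integral, data with $E=\emptyset$. Parts of $\R$ away from $\mu_\pm$ on which (A2) fails, and a neighborhood of $\infty$, may be included in $E$. In that case the contour will be required to avoid them, much as in \cite{TV}.

Let $f=f_0-xz-2tz^2$. Suppose that the {\em branchpoints} $\alpha_0,\dots,\alpha_N\in S$, with $N$ even, divide a contour $\g$ into alternating main and complementary arcs, starting from $\mu_+$ with a main arc. A {\em $g$-function} is a Schwarz symmetric function $g$, analytic off $\g\cup\bar\g$ and continuous up to it from each side, with $g(z)=g_1/z+O(z^{-2})$ at infinity, such that
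\begin{equation}\label{rhpg}
\begin{aligned}
g_++g_-&=f+W_j&&\text{on the main arcs},\\
g_+-g_-&=\Omega_j&&\text{on the complementary arcs}.
\end{aligned}
\end{equation}
The constants $W_j,\Omega_j$ are real, and the jump on the last arc is zero. The function $h=2g-f$ must satisfy the modulation equations
\begin{equation}\label{modeq}
h'(z)=O(|z-\alpha_j|^{1/2}),\qquad j=0,\dots,N,
\end{equation}
and the sign conditions
\begin{equation}\label{ineq}
\begin{aligned}
\Im h&<0&&\text{on both sides of the main arcs},\\
\Im h&\ge0&&\text{on the complementary arcs}.
\end{aligned}
\end{equation}
The first inequality may fail at finitely many points, as it does at a break. The last complementary arc is implicit in \cite{TV} and explicit in \cite{TV2}. We write $\Gamma$ for the union of the closed main arcs, and $\mathcal R(x,t)$ for the surface of genus $N$ given by
\begin{equation}\label{curve}
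y^2=\prod_{j=0}^N(z-\alpha_j)(z-\bar\alpha_j).
\end{equation}
As in \cite{TV}, the nonlinear steepest descent asymptotics is called {\em valid} at $(x,t)$ if a $g$-function exists there. Let $\V\subset\R^2$ be the set of such points. Our main result is the following.

\medskip\noindent
{\it \underline{Continuation principle.} Let a path start in $\V$. If the contours can be kept at a fixed positive distance from $E$ for as long as the path stays in $\V$, then the whole path lies in $\V$. If $E=\emptyset$, then $\V$ is the whole $x,t$ plane, and the genus never exceeds the number of zeros of $w$.}
\medskip

In particular, the genus is $0$ or $2$ for all radiative data with $w>0$ on $I$. We also show that $\Im g$ and $\Gamma$ are unique, and that $\Im h$ is $C^1$ in $(x,t)$ throughout $\V$. The continuity of $h_x,h_t$ was proved in \cite{TV} at double points. The hypothesis on $E$ cannot be dropped (Theorem \ref{sharp}). An obstruction of this kind was studied numerically and asymptotically in \cite{BV2}.

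Validity in the above sense concerns only $g$. To pass from $g$ to $q$ one normally needs a separate local parametrix for each type of break; see \cite{BT1} for the gradient catastrophe. Theorem \ref{thq} gives asymptotics of $q$ at every point of $\V$ without classifying the breaks.

Our proofs split the set $\{\Im h\ne0\}$ into three phases: negative inside $\g$, negative outside $\g$, and positive. Conditions \eqref{rhpg}--\eqref{ineq} then say that a map into a tripod is harmonic. Such maps were studied in \cite{GS,CTV}, and the idea of using maps into trees to produce quadratic differentials is due to Wolf \cite{W}. The variational problem below is a Dirichlet form of the max--min problem posed in \cite{KMM} and studied, for soliton data, in \cite{KR}. Lemma \ref{calib} is a counterpart of a uniqueness theorem of Bertola and Tovbis \cite{BT3}, which concerns the field $\Im z$ and fixed endpoints. Section \ref{secq} is in the spirit of Donaldson's treatment \cite{D} of positive matrix factorization as a Dirichlet problem.

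Section \ref{sectri} collects the facts on harmonic maps, and Section \ref{secvar} characterizes $g$ variationally. The continuation principle is proved in Section \ref{seccont}, and the asymptotics of $q$ in Section \ref{secq}.

\section{Harmonic maps into the tripod}\label{sectri}

Throughout, $\{j,k,l\}=\{1,2,3\}$. The tripod $Y$ is the union of the three nonnegative coordinate half-axes of $\R^3$, called legs, with the metric $d(a,a')=\sum|a_j-a_j'|$. For a map $U=(u_1,u_2,u_3)$ into $Y$, put
\[
D_j=\{u_j>0\},\qquad \beta_j=u_k+u_l-u_j,\qquad u=u_3-u_1-u_2 .
\]
The sets $D_j$ are the {\em phases}. One always has
\[
|U|=|u|,\qquad \beta_l\le\max(\beta_j,\beta_k),\qquad d(U,U')=\max_j(\beta_j-\beta_j').
\]
Moreover,
\begin{equation}\label{two}
u_l=0\quad\Longrightarrow\quad \beta_j=-\beta_k,\quad \beta_l=\max(\beta_j,\beta_k)=|U|.
\end{equation}

We call a continuous map $U$ from a plane domain to $Y$ {\em harmonic} if it is constant, in which case we put $Q=0$, or if there is an analytic $Q\not\equiv0$ such that near each point where $Q\ne0$
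\begin{equation}\label{geo}
U=c(\Im\zeta),\qquad \zeta=\int\sqrt Q\,dz,
\end{equation}
with $c$ a unit speed geodesic of $Y$. Then $|\nabla U|^2=|Q|$ almost everywhere. A real harmonic function $P$ gives a harmonic map $(u_j,u_k,u_l)=(P^+,P^-,0)$, which we also denote by $P$.

Local geodesics of $Y$ are geodesics. Hence \eqref{geo} holds, with a single $c$, on any domain that $\zeta$ maps univalently onto a convex set. This determines $U$ near a zero $z_0$ of $Q$ of order $n$. If $U(z_0)\ne0$, then $n$ is even. If $U(z_0)=0$, then $|U|=|\Im\int_{z_0}^z\sqrt Q|$. In this case $n+2$ zero level curves leave $z_0$, and adjacent sectors between them belong to different phases.

The next lemma is essentially known \cite{GS,CTV}. We include its short proof.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $U,U'$ are harmonic, then $u_j$, $\beta_j$ and $d(U,U')$ are subharmonic. On open sets where $u_l=0$, the function $u_j-u_k$ is harmonic.
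\item[(b)] A sequence of harmonic maps $U^n$ bounded in $L^2_{loc}$ has a subsequence that converges locally uniformly to a harmonic map $U$, with $Q^n\to Q$.
\item[(c)] Suppose that $U^n\to U\not\equiv0$ as in (b), and that $u_l=0$ near a compact set $K$. Then $u_l^n=0$ near $K$ for large $n$.
\item[(d)] An $H^1$ map into $Y$ that minimizes $\int|\nabla U|^2$ on small discs, with its own boundary values, is harmonic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Isolated points are removable for continuous subharmonic functions. Off the zeros of $Q$, the functions $u_j,\beta_j$ are locally convex functions of $\Im\zeta$, so they are subharmonic. The last assertion now follows from \eqref{two}. Off a discrete set, some $u'_l$ vanishes locally. There \eqref{two} gives $d(U,U')=\max(\beta_j-\beta'_j,\beta_k-\beta'_k)$, and $\beta_j',\beta_k'$ are harmonic.

(b) Caccioppoli's inequality for the nonnegative subharmonic functions $u_j^n$ bounds $Q^n$ in $L^1_{loc}$, and hence locally uniformly. So the maps $U^n$ are locally equi-Lipschitz, and we may assume that $U^n\to U$ and $Q^n\to Q$. If $Q\equiv0$, then $U$ is constant. Otherwise \eqref{geo} passes to the limit wherever $Q\ne0$.

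(c) The claim is local, and is clear where $U\ne0$. Near a point with $U=0$ and $Q\ne0$, use \eqref{geo}. The geodesics $c^n$ converge to $c$, so their endpoints eventually lie in the legs $j$ and $k$, and they do not enter the leg $l$. At a zero of $Q$, apply this along a small circle and use the maximum principle for $u_l^n$.

(d) Variations of the independent variable show that the Hopf differential $Q=-4\sum(\partial_zu_j)^2\in L^1$ is weakly analytic, hence analytic. At almost every point at most one $\nabla u_j$ is nonzero. Thus $|\nabla U|^2=|Q|$, and $U$ is locally Lipschitz.

Where $Q\ne0$, we have $4\sum(\partial_\zeta u_j)^2=-1$. So locally $U=c(\Im\zeta)$ with $c$ of unit speed. By minimality $u_j$ is harmonic in $D_j$, so each component of $c$ is affine where it is positive. Hence $c$ vanishes at most once. It cannot return to the same leg, since $|\Im\zeta|$ does not minimize the Dirichlet integral among nonnegative functions. So $c$ is a geodesic.
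\end{proof}

Our maps will have the following boundary values on $\R\setminus E$, which do not depend on $x,t$:
\begin{equation}\label{bv}
u=-\Im f_0,\qquad u_2=0\ \text{ on } I,\qquad u_1=0\ \text{ off } I .
\end{equation}
By (A2) they use one leg near a point where $w\ne0$, and two legs near a zero of $w$. These are the legs $1,2$ at $\mu_+$, and the legs $1,3$ at every other zero.

\begin{lemma}\label{bdry}
Let $B$ be a small disc centered at $s\in\R\setminus E$. Let $U$ be harmonic in $B\cap\HH$, with $\|U\|_{L^2}\le M$, and let it take the values \eqref{bv} continuously or as an $H^1$ trace. Then $U$ is continuous up to $\R$. In a neighborhood of $s$ that depends only on $B,M,w$, it uses only the legs used by \eqref{bv} near $s$. If $w(s)=0$, then near $s$ the map $U$ is Lipschitz and its zero set is one $C^1$ arc transversal to $\R$.
\end{lemma}

\begin{proof}
Take $s=0$. Choose $j,k$ so that $u_l=0$ and $u_j-u_k=w$ on $B\cap\R$. Let $P$ be the Poisson integral of a compactly supported Lipschitz extension of $w|_{B\cap\R}$. The function $d(U,P)$ is subharmonic and has zero boundary values on $B\cap\R$. Hence, in a smaller disc,
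\begin{equation}\label{dUP}
d(U,P)\le C\,\Im z .
\end{equation}
This proves continuity and settles the case $w(0)\ne0$.

Let $w(0)=0$. Then $P$ is $C^1$ up to $\R$ near $0$, and \eqref{dUP} gives
\begin{equation}\label{lin}
c|\Re z|-C\,\Im z\le|U(z)|\le C|z| .
\end{equation}
On $D_l$ we have $|P|\le d(U,P)$, so $D_l$ lies in a cone $\Im z\ge c'|z|$. The opening of this cone is less than $\pi$. Comparison with a homogeneous harmonic function on a slightly wider cone gives $u_l\le C|z|^{1+a}$ with $a>0$. All constants depend only on $B,M,w$.

Suppose that there are such maps $U^n$ and points $z_n\to0$ with $u_l^n(z_n)>0$. By \eqref{lin} and Lemma \ref{basic}(b), a subsequence of $U^n(|z_n|z)/|z_n|$ converges in $\HH$ to a nonzero harmonic map. Its $l$th component vanishes. The points $z_n/|z_n|$ lie in a compact subset of $\HH$, which contradicts Lemma \ref{basic}(c).

Thus $u_l=0$ near $0$. There $u_j-u_k$ is harmonic and $C^1$ up to $\R$, with tangential derivative $w'(0)\ne0$ at $0$. The last assertion follows.
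\end{proof}

\begin{lemma}\label{gtoU}
Given a $g$-function, put $u_3=(\Im h)^+$, and assign $(\Im h)^-$ to $u_1$ inside $\g$ and to $u_2$ outside $\g$. Then $U$ is harmonic in $S$, with $Q=(h')^2\not\equiv0$, and satisfies \eqref{bv}. The function $v=2\Im g$ has finite Dirichlet integral, and $-\Delta v$ is the measure $2|h'||dz|$ on $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{rhpg}, $h$ continues across each arc as $\pm h$ plus a real constant. With \eqref{modeq}, this shows that $Q$ is analytic in $S$. On $\Gamma$ the two values $\Im h_\pm$ are nonpositive and have sum zero, so they vanish. Thus $\Im h\ge0$ on $\g$, and $U$ is continuous.

Near a point with $Q\ne0$, the map $U$ is given by a harmonic function with nonzero gradient. This function is $\Im h$ off $\Gamma$, and $u_1-u_2$ on $\Gamma$. So $U$ is harmonic. Since $v=0$ on $\R$, we get \eqref{bv}, and in particular $U$ is not constant. Near $\mu_+$, $h'$ is bounded by Lemma \ref{bdry}, and $f'\in L^2$ by (A2). The statements on $v$ follow.
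\end{proof}

\section{Variational characterization of the $g$-function}\label{secvar}

Let $F_j$ be the closed $\delta$-neighborhood of $E_j$ in $\overline\HH$, where $\delta$ is so small that some contour avoids $F=F_1\cup F_2$. Put
\[
\varphi=-\chi_E\,\Im f_0+x\,\Im z+2t\,\Im z^2,
\]
where $\chi_E$ is smooth, vanishes near $E$, and equals $1$ at distance more than $\delta/2$ from $E$. Then $\varphi$ is continuous and locally $H^1$ on $\overline\HH$, and $\varphi=-\Im f$ off $F$.

Let $\dot H^1_0$ be the completion of $C_c^\infty(\HH)$ in the Dirichlet norm. Let $\A(x,t)$ be the class of locally $H^1$ maps $U:\overline\HH\to Y$ such that
\begin{itemize}
\item $v=u-\varphi$ belongs to $\dot H^1_0$;
\item $u_2=0$ on $F_1\cup I$;
\item $u_1=0$ on $F_2\cup(\R\setminus I)$, and $u_1$ has bounded support.
\end{itemize}
The conditions on $\R$ refer to traces. We minimize
\[
J(U)=\int_\HH|\nabla v|^2 .
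\]
A $g$-function whose contour avoids $F$ defines an element of $\A$, with $u=\varphi+2\Im g$ split as in Lemma \ref{gtoU}.

\begin{lemma}\label{calib}
Let $U\in\A$ come from such a $g$-function. Then, for every $U'\in\A$,
\[
J(U')\ge J(U)+\int_\HH|\nabla d(U,U')|^2 .
\]
Hence $U$ is the only minimizer, and $\Im g$ and $\Gamma$ are determined by $(x,t)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure $|h'||dz|$ on $\Gamma$. Since $u=0$ on $\Gamma$, Lemma \ref{gtoU} gives
\[
J(U')-J(U)=\int|\nabla(u'-u)|^2+4\int u'\,d\sigma .
\]
We have $d(U,U')=|u'-u|$, except where one map is in the leg $1$ and the other in the leg $2$. Therefore, almost everywhere,
\[
|\nabla(u'-u)|^2=|\nabla d(U,U')|^2-4\nabla u_2\cdot\nabla u_1'-4\nabla u_1\cdot\nabla u_2' .
\]
Apply Green's formula in $D_2$. The function $u_1'$ has bounded support and vanishes on $F_2$ and on the real part of $\partial D_2$. The function $u_2$ is harmonic in $D_2\setminus F_2$. Its inner normal derivative is $|h'|$ on the remaining part of $\partial D_2$, which contains $\Gamma$. Hence
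\[
-\int\nabla u_2\cdot\nabla u_1'\ge\int u_1'\,d\sigma .
\]
The same holds with $1$ and $2$ exchanged. As $u'+u_1'+u_2'=u_3'\ge0$, the inequality follows. Finally, $d(U,U')$ has zero trace, and any two contours avoid $F$ if $\delta$ is small.
\end{proof}

\begin{lemma}\label{exist}
A minimizer exists for every $(x,t)$, and it is harmonic in $\HH\setminus F$. For $(x,t)$ in a bounded set, $\min J$ and the support of $u_1$ are uniformly bounded. If $(x_n,t_n)\to(x,t)$, then any corresponding minimizers have a subsequence that converges in $L^2_{loc}(\overline\HH)$ to a minimizer for $(x,t)$.
\end{lemma}

\begin{proof}
Fix a contour that avoids $F$. Let $\chi$ equal $1$ on it, vanish on $\R$ and outside a small neighborhood of the contour, and satisfy $|\nabla\chi|\le C/\dist(z,\{\mu_\pm\})$. Put $v=-\chi\varphi$. Its Dirichlet integral is finite, because $\varphi$ is H\"older continuous and zero at $\mu_\pm$. The function $u=\varphi+v$ vanishes on the contour. Splitting $u^-$ into its inner and outer parts, we get an element of $\A$ with $J\le C$.

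Impose for the moment the extra constraint $u_1=0$ for $|z|\ge R$, with $R$ large. We have Hardy's inequality
\begin{equation}\label{hardy}
\int_\HH v^2(\Im z)^{-2}\le4J(U),
\end{equation}
and also $u_j\le|u|$ and $|\nabla u_j|\le|\nabla u|$. So minimizing sequences are bounded in $H^1_{loc}(\overline\HH)$. The constraints are weakly closed, and a minimizer exists. On a disc where $\varphi$ is harmonic, $\int|\nabla v|^2-\int|\nabla U|^2$ depends only on the boundary values of $U$. By Lemma \ref{basic}(d), the minimizer is harmonic off $F$ in $|z|<R$.

In the second case of (A3) the extra constraint is void. Consider the first case, and let $F\cup\bar I\subset\{|z|<R_0/2\}$. Extended by zero, $u_1$ is subharmonic for $|z|>R_0/2$ and vanishes near $\infty$. By the local $L^2$ bound and the maximum principle, $u_1\le C$ for $|z|\ge R_0$, independently of $R$.

We claim that for some $R_1>R_0$, all minimizers with $R\ge2R_1$ have $u_1=0$ on $|z|=R_1$. Otherwise there are minimizers $U^n$, with bounded parameters $(x_n,t_n)$, and points $z_n\to\infty$, such that $u_1^n(z_n)>0$ and $U^n$ is harmonic in the disc $B_n=B(z_n,\frac12\Im z_n)$. We have $\varphi=p+O(1)$, where
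\begin{equation}\label{p}
p(z)=-\kappa\Re z+x\,\Im z+4t\,\Re z\,\Im z .
\end{equation}
Let $M_n=\sup_{B_n}|p|$. The concentric disc of radius $2\Im z_n$ contains a real point where $|p|\ge\kappa|z_n|$. Since $p$ has degree at most two, $M_n\ge c|z_n|\to\infty$. By \eqref{hardy}, the mean of $(v^n)^2$ over $B_n$ is bounded.

Rescale $B_n$ to the unit disc and divide $U^n$ by $M_n$. A subsequence converges to a harmonic map for which $u_1=0$ and $u$ is a nonzero polynomial. This contradicts Lemma \ref{basic}(c) and proves the claim. By the maximum principle, $u_1=0$ for $|z|\ge R_1$. So the minimum does not depend on large $R$, and the first two assertions follow.

For the last one, a subsequence converges weakly in $H^1_{loc}(\overline\HH)$ to an element of $\A(x,t)$, and $J$ is lower semicontinuous. It remains to see that $\min J$ is upper semicontinuous. Take a minimizer $U$ for $(x,t)$, and a compactly supported smooth $\chi$ equal to $1$ on a disc that contains $F_1$, $\bar I$ and the support of $u_1$. Keep $U$ in this disc. Outside it, assign the positive and negative parts of $u+(1-\chi)(\varphi_n-\varphi)$ to the legs $3$ and $2$. This gives an element of $\A(x_n,t_n)$ with $v_n=v-\chi(\varphi_n-\varphi)$, and $v_n\to v$ in $\dot H^1_0$.
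\end{proof}

We call a minimizer {\em regular} if $u_2=0$ near $F_1$ and $u_1=0$ near $F_2$.

\begin{lemma}\label{Utog}
A regular minimizer comes from a $g$-function whose contour avoids $F$.
\end{lemma}

\begin{proof}
Where $u_2=0$, away from $F_2$, we may vary $v$ freely and assign $u^-$ to the leg $1$. So $v$ is harmonic there. The same holds with $1$ and $2$ exchanged. Thus $v$ is harmonic in $\HH\setminus(\overline D_1\cap\overline D_2)$, and in particular near $F$. Hence $U$ is continuous on $\overline\HH$, and $Q=-4\bigl(\partial_z(v-\Im f)\bigr)^2$ is analytic in $S$. By Lemma \ref{bdry} at $\mu_+$, $Q\not\equiv0$.

The set $\overline D_1\cap\overline D_2$ is compact and avoids $F$. By Lemma \ref{bdry}, it meets $\R$ only at $\mu_+$, where it is a single arc. By the local structure of harmonic maps, it consists of finitely many arcs, whose union we call $\Gamma$, and finitely many isolated points. The latter are removable for $v$.

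Next we construct the contour. Choose $\eta>0$ so that $w>0$ on $I$ within distance $\eta$ of $\mu_\pm$. Cover $F_1\cup[\mu_-+\eta,\mu_+-\eta]$ by finitely many small open discs centered on it, whose closures avoid $\overline D_2\cup F_2\cup(\R\setminus I)$. Take the union of $D_1$ with the parts of these discs in $\overline\HH$, add the mirror image, and call the result $G$. Then $G$ is bounded and open, $G\cap\R=I$, and $\partial G$ consists of finitely many $C^1$ arcs.

By the maximum principle, each component of $D_1$ meets one of the discs or $I$. So $G$ is connected, by (A1). Its outer boundary is therefore a Jordan curve. Let $\g$ be the upper half of this curve. The connected set $F_2\cup(\R\setminus\bar I)\cup\{\infty\}$ avoids $\overline G$, so it lies outside the curve. Each component of $D_2$ avoids $\overline G$ and, by the maximum principle, reaches that set. Hence $D_2$ lies outside $\g$, while $D_1$ lies inside. It follows that $\g$ is a contour avoiding $F$, that $u\ge0$ on $\g$, and that $\Gamma\subset\g$.

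Declare the components of $\Gamma$ to be the main arcs. The first starts at $\mu_+$, and none reaches $\mu_-$. Extend $v$ as an odd function. Slit the sphere along the part of $\g$ from $\mu_+$ to the end of the last main arc, and along its mirror image. The complement is simply connected, so $v=2\Im g$ there, with $g$ analytic and $g(\infty)=0$.

Across the complementary arcs $v$ is harmonic. Across the main arcs $u_1-u_2$ is harmonic, apart from finitely many points. This gives \eqref{rhpg}. Since $|h'|=|Q|^{1/2}$ is bounded near the slit, $g$ is continuous up to it. By \eqref{geo}, a main arc can end in $\HH$ only at a zero of $Q$, which gives \eqref{modeq}. Conditions \eqref{ineq} hold by construction.
\end{proof}

\section{Continuation principle}\label{seccont}

For $(x,t)\in\V$, let $U$ be the map of Lemma \ref{gtoU}. Let $O_l$ be the set of points of $\overline\HH\cup\{\infty\}$ near which $u_l=0$ in $S$. By convention, the points of $E_1$ belong only to $O_2$, and those of $E_2\cup\{\infty\}$ only to $O_1$. The sets $O_l$ are relatively open. They cover everything except the finite set $Z\subset\g\cap S$ of zeros of $Q$ at which all three phases meet. The set $Z$ contains the branchpoints. Within $\HH$ we have $O_1\cap O_2=D_3$, and the complement of $O_1\cup O_2$ is $\Gamma\cup Z$.

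A superscript $0$ will refer to a fixed point $(x_0,t_0)\in\V$.

\begin{theorem}\label{open}
The set $\V$ is open. As $(x,t)\to(x_0,t_0)$, we have $U\to U^0$ and $Q\to Q^0$ locally uniformly in $S$, and each compact subset of $O^0_l$ is eventually contained in $O_l$. In particular, over a compact subset of $\V$ the genus is bounded and the branchpoints stay in a compact subset of $S$.
\end{theorem}

\begin{proof}
Choose $\delta<\frac13\dist(\g^0,E)$. Let $(x_n,t_n)\to(x_0,t_0)$, and let $U^n$ be minimizers. By Lemmas \ref{calib} and \ref{exist}, they converge to the minimizer defined by $g^0$.

By Lemmas \ref{basic}(c) and \ref{bdry}, for large $n$ we have $u_2^n=0$ near the compact set $\{\dist(z,E_1)=2\delta\}$. In $\{\dist(z,E_1)<2\delta\}$, transfer $u_2^n$ to the leg $1$. In the same way, transfer $u_1^n$ to the leg $2$ in $\{\dist(z,E_2)<2\delta\}$. The new map lies in $\A$ and has the same $v$. So it is a regular minimizer, and $(x_n,t_n)\in\V$ by Lemma \ref{Utog}. By Lemma \ref{calib}, the transfer changed nothing.

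The convergence in $S$ follows from Lemma \ref{basic}(b). The statement on $O_l$ has just been proved near $E$. It follows from Lemma \ref{basic}(c) in $S$, from Lemma \ref{bdry} on $\R\setminus E$, and from Lemma \ref{exist} at $\infty$. Thus $Z$ stays close to $Z^0$, and Hurwitz's theorem bounds the number of its points.
\end{proof}

\begin{theorem}\label{C1}
Let $(x_0,t_0)\in\V$ and $z\in S\setminus(\Gamma^0\cup Z^0)$. Then $\Im h(z;x,t)$ is $C^1$ near $(x_0,t_0)$. Its derivative in a direction $(a,b)$ at that point is the unique function $\dot u$ that is harmonic in $\HH\setminus\Gamma^0$, is locally bounded, continues across the main arcs as $-\dot u$, vanishes on $\R$, and equals $a\,\Im z+2b\,\Im z^2+o(1)$ at $\infty$. Moreover, $g_1\in C^1(\V)$.
\end{theorem}

\begin{proof}
Let $U,U'$ be the minimizers for two points near $(x_0,t_0)$, at distance $\eta$ from each other. Let $R$ be large and fixed. The function $d=d(U,U')$ vanishes on $\R$ and is subharmonic in $\HH$. Indeed, near $F$ it equals $|u-u'|$, and $u-u'$ is harmonic there. The same is true for $|z|\ge R$.

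Let $M$ be the maximum of $d$ on $|z|=2R$. Then $|v-v'|\le M+C\eta$ on $|z|=R$. The odd extension of $v-v'$ is harmonic for $|z|>R$ and vanishes at $\infty$. By the Schwarz lemma for harmonic functions,
\[
M\le C\eta+\vartheta(M+C\eta)
\]
with an absolute constant $\vartheta<1$. So $M\le C'\eta$, and $d\le C''\eta\,\Im z$ for $|z|\le R$.

Now let both points tend to $(x_0,t_0)$, with their normalized difference tending to $(a,b)$. By Theorem \ref{open}, the difference quotients of $u_j-u_k$ are harmonic and bounded near any compact subset of $O_l^0\cap\HH$. So a subsequence of $(u-u')/\eta$ converges. Its limit has all the listed properties, isolated points being removable.

The modulus of the difference of two functions with these properties is subharmonic off a finite set, is bounded, and vanishes on $\R\cup\{\infty\}$. So the limit is unique and linear in $(a,b)$. This is strict differentiability. It holds at all nearby parameter values, which gives the $C^1$ property. The argument applies equally to $v$ on a large circle, and hence to $g_1$.
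\end{proof}

We can now prove the continuation principle.

\begin{theorem}\label{main}
Let $\Sigma:[0,1]\to\R^2$ be continuous, with $\Sigma(0)\in\V$. Suppose there is $\delta_0>0$ such that, whenever $\Sigma([0,s])\subset\V$, the contour at $\Sigma(s)$ can be chosen at distance at least $\delta_0$ from $E$. Then the nonlinear steepest descent asymptotics is valid at every point of $\Sigma$.
\end{theorem}

\begin{proof}
Suppose not. Since $\V$ is open, there is a first $s>0$ with $\Sigma(s)\notin\V$. Take $\delta=\delta_0/2$ and $s_n\uparrow s$. By Lemma \ref{calib}, the $g$-functions at $\Sigma(s_n)$ define minimizers. For these, $u_2^n=0$ within distance $\delta_0$ of $E_1$, and $u_1^n=0$ within distance $\delta_0$ of $E_2$. By Lemma \ref{exist}, a subsequence converges to a minimizer at $\Sigma(s)$ with the same property. It is regular, so $\Sigma(s)\in\V$ by Lemma \ref{Utog}. This is a contradiction.
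\end{proof}

\begin{theorem}\label{global}
Let $E=\emptyset$, and let $w$ have $\nu$ zeros. Then $\V=\R^2$. The genus is at most $\nu$ for $t>0$, and at most $\nu-2$ for $t\le0$.
\end{theorem}

\begin{proof}
Here $F=\emptyset$, so every minimizer is regular. Lemmas \ref{exist} and \ref{Utog} give $\V=\R^2$.

For large $|z|$, the function $u-p$ is harmonic and bounded, with $p$ given by \eqref{p}. So $\nabla u=\nabla p+O(1/\Im z)$, and the zero set of $u$ lies in $\{|p|\le C\}$. If $t=0$, this is a half-strip along which $\Im z\to\infty$. If $t\ne0$, it lies within $O(1/|z|)$ of the lines $\Re z=-x/(4t)$ and $\Im z=\kappa/(4t)$. In each case $u$ is strictly monotone across these strips. Hence the zero set of $U$ has $e=3$ ends at infinity if $t>0$, and $e=1$ if $t\le0$.

This zero set is thus a finite graph. It has no cycles, by the maximum principle. Its leaves are the $e$ ends and, by Lemma \ref{bdry}, the $\nu$ zeros of $w$. So it has at most $\nu+e-2$ vertices of degree three or more. Each of the $N+1$ branchpoints is such a vertex. Therefore $N\le\nu+e-3$.
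\end{proof}

Global validity fails in the presence of singularities, even mild ones.

\begin{theorem}\label{sharp}
Let $E_2=\emptyset$. Suppose that $\Im f_0$ extends continuously to $\overline\HH$, and that its Laplacian in $\HH$ is a measure whose total variation has a bounded Green potential $H$. Then there is a constant $C$ such that
\[
x\,\Im z+2t\,\Im z^2\ge-C\qquad\text{for all }(x,t)\in\V,\ z\in E_1 .
\]
\end{theorem}

\begin{proof}
Near $E_1$ we have $\beta_2=|v-\Im f|$ with $v$ harmonic, and this formula extends $\beta_2$ to $E_1$. It shows that $\beta_2-H$ is subharmonic there. By Lemma \ref{basic}(a), $\beta_2-H-p$ is then subharmonic in all of $\HH$. It is bounded above, because $\beta_2=u=p+O(1)$ near $\infty$. By \eqref{bv} and (A3), its values on $\R$ have an upper bound independent of $x,t$. Hence $\beta_2-p\le C$ in $\overline\HH$. On $E_1$ we have $\beta_2\ge0$, so $p\ge-C$ there.
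\end{proof}

For example, up to a real constant the data of \cite{TVZ1} are
\begin{equation}\label{sech}
f_0=\Bigl(\frac\mu2-z\Bigr)\Bigl[\frac{i\pi}2+\ln\Bigl(\frac\mu2-z\Bigr)\Bigr]
+\frac{z+\lambda}2\ln(z+\lambda)+\frac{z-\lambda}2\ln(z-\lambda),
\end{equation}
where $\lambda=\sqrt{\mu^2/4-1}$. Here $\mu_\pm=\pm\mu/2$ and $\kappa=\pi/2$. If $\mu\ge2$, then $E=\emptyset$. If $0<\mu<2$, then $E=E_1$ is the vertical segment $[0,\lambda]$, and $\Delta\Im f_0$ is a multiple of the arclength on it. In this case $\V$ is nonempty by \cite{TVZ1}, and lies in a half-plane $x\ge-C$ by Theorem \ref{sharp}. So the hypothesis on $E$ in Theorem \ref{main} cannot be omitted.

\section{Asymptotics of $q$ across the breaking curves}\label{secq}

As in \cite{TV2}, the data $f_0$ and a contour define an exact solution of \eqref{NLS}. Put $r=e^{-2if/\e}$. Let $m(z)$ be bounded and analytic off $\g\cup\bar\g$, with $m=\one+m^{(1)}/z+\dots$ at $\infty$, and
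\begin{equation}\label{rhpm}
m^{\rm out}=m^{\rm in}\begin{pmatrix}1&0\\ r&1\end{pmatrix}\ \text{ on }\g,
\qquad m(\bar z)^*=m(z)^{-1},\qquad\det m=1 .
\end{equation}
This Schwarz symmetric RHP is uniquely solvable \cite{Z}. For the boundedness at $\mu_\pm$, flatten the contour onto $\R$ near these points. There the jump becomes the positive definite matrix $V=\left(\begin{smallmatrix}1+|r|^2&\bar r\\ r&1\end{smallmatrix}\right)$, and $m_+^*m_+=V$.

By the standard dressing argument, the function $q$ in
\begin{equation}\label{qm}
q=2i\,m^{(1)}_{12},\qquad |q|^2=2i\e\,\partial_xm^{(1)}_{11}
\end{equation}
solves \eqref{NLS}, and $L=m\sigma_3m^{-1}$ satisfies
\begin{equation}\label{lax}
\e L_x=[(-izL)_{\ge0},L],\qquad \e L_t=[(-2iz^2L)_{\ge0},L].
\end{equation}
Here $(\cdot)_{\ge0}$ is the polynomial part at $\infty$, and these two polynomials form the Lax pair of $q$. The solution $q$ does not depend on the choice of $\g$. If $E=\emptyset$, it is the solitonless solution whose reflection coefficient is $e^{-2if_0/\e}$ on $I$ and zero elsewhere.

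Let $m_1,m_2$ be the columns of $m$. The vectors
\[
\psi_1=e^{if/\e}m_1^{\rm in},\qquad \psi_2=-e^{if/\e}m_1^{\rm out},\qquad \psi_3=e^{-if/\e}m_2
\]
continue analytically to all of $S$, and \eqref{rhpm} becomes
\begin{equation}\label{sum}
\psi_1+\psi_2+\psi_3=0,\qquad \det(\psi_j,\psi_k)=\pm1 .
\end{equation}
For $(x,t)\in\V$, put
\[
b_j=\ln|\psi_j|-\beta_j/\e,\qquad \Phi=\max(b_1,b_2,b_3)\ \text{ in }S,\qquad \Phi_l=\max(b_j,b_k)\ \text{ in }O_l .
\]
By \eqref{two}, $\Phi_l$ is subharmonic. With $v=2\Im g$, both $\Phi_2$ and $\Phi_1$ have the form
\begin{equation}\label{Phi12}
\max\bigl(\ln|m_1|-v/\e,\ \ln|m_2|+v/\e\bigr),
\end{equation}
where $m_1$ is $m_1^{\rm in}$ and $m_1^{\rm out}$ respectively. This formula makes sense, and is subharmonic, near $E_1$ and near $E_2$ respectively. We use it to define $\Phi$ on $E$. From $|\psi_l|\le|\psi_j|+|\psi_k|$ and \eqref{two} we obtain
\begin{equation}\label{close}
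0\le\Phi-\Phi_l\le\ln\bigl(1+e^{-2|U|/\e}\bigr)\le\ln2\qquad\text{in }O_l\cap S .
\end{equation}
So $\Phi$ is nearly subharmonic. The next lemma is a maximum principle for it.

\begin{lemma}\label{key}
Let $(x_0,t_0)\in\V$. There is a constant $C$ with the following property. For every $\rho\in(0,\frac12)$, all $(x,t)$ in a neighborhood of $(x_0,t_0)$ depending on $\rho$, and all $\e\in(0,1]$,
\[
\Phi(z)\le C\ln(1/\rho)\qquad\text{if }z\in\HH,\ \dist(z,Z^0)\ge\rho .
\]
\end{lemma}

\begin{proof}
A) We first pass to the Riemann sphere. For a function $\Psi$ on a subset of $\HH$, let $\hat\Psi=(\Psi-\ln2)^+$, extended by zero to the closed lower half-plane. Let $\hat O_l$ be the union of $O_l$ and the open lower half-plane.

On $\R\setminus\{\mu_\pm\}$ and at $\infty$, the matrix $m$ is unitary and $v=0$, so \eqref{Phi12} vanishes. By \eqref{close}, $\limsup\Phi\le\ln2$ at these points. Near $\mu_\pm$ the functions $\Phi_l$ are bounded above for each $\e$, so these two points are removable. Hence $\hat\Phi_l$ is subharmonic in the open set $\hat O_l$.

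B) Next we construct a partition of unity. Surround each point of $Z^0$ by a small disc, such that the concentric disc of four times the radius is relatively compact in $S$ and its closure contains no other zero of $Q^0$. Fix a smooth partition of unity on the sphere, subordinate to these discs and to the sets $\hat O^0_l$. By Theorem \ref{open}, for $(x,t)$ near $(x_0,t_0)$ the last three functions are supported in the sets $\hat O_l$. With them we associate $\Phi_l$, which differs from $\Phi$ by at most $\ln2$.

The remaining functions have to be subdivided. Consider one of the discs. In the tripled disc we have $|Q(z)|\asymp\prod_{i=1}^n|z-z_i|$, where $n$ is fixed and the zeros $z_i$ of $Q$ are close to the center. Here and below the constants do not depend on $x,t,\e$. Put
\[
\Delta_*(z)=\min_i|z-z_i|,\qquad \ell(z)=\eta\,(\Delta_*(z)+\e),
\]
with $\eta$ a small constant. Whitney's construction splits our function into finitely many $\chi_a\ge0$, supported in discs $B_a$ of center $c_a$ and radius $\ell_a=\ell(c_a)$. These discs have bounded overlap, and $|\nabla\chi_a|\le C\ell_a^{-1}$, $|\nabla^2\chi_a|\le C\ell_a^{-2}$.

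We claim that there are subharmonic functions $\Phi_a$ in $B_a$ whose errors $e_a=|\Phi-\Phi_a|$ satisfy
\begin{equation}\label{err}
e_a\le C,\qquad \sum_a\ell_a^{-2}\int_{B_a}e_a\le C .
\end{equation}
Put $\lambda_a=\ell_a\sup_{B_a}|Q|^{1/2}$. One choice is always available:
\[
\Phi_a=\max_j\bigl(\ln|\psi_j|-\beta_j(c_a)/\e\bigr),\qquad e_a\le\lambda_a/\e .
\]
We use it if $\lambda_a\le\e$. We also use it if $\Delta_*(c_a)\le\e$. There are $O(1)$ discs of the latter kind, and $\lambda_a\le C\e$ for each of them.

On the other discs, $\sqrt Q$ is nearly constant in the disc of radius $2\ell_a$, because $\eta$ is small. So \eqref{geo} holds throughout $B_a$, and $B_a\subset O_l$ for some $l$. Take $\Phi_a=\Phi_l$. Since $|U|=|\Im\zeta+\text{const}|$ in $B_a$, \eqref{close} gives $e_a\le\ln2$ and $\ell_a^{-2}\int e_a\le C\e/\lambda_a$.

It remains to sum $\min(\lambda_a/\e,\e/\lambda_a)$ over the discs with $\Delta_*(c_a)>\e$. Group them by the zero $z_i$ nearest to $c_a$, and by the dyadic size $s$ of $|c_a-z_i|$. Each group has $O(1)$ discs, and for them
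\[
\lambda_a\asymp\Lambda_i(s)=s\prod_{i'=1}^n\bigl(s+|z_i-z_{i'}|\bigr)^{1/2}.
\]
Since $\Lambda_i(2s)\ge2\Lambda_i(s)$, the sum is bounded by $2n$ geometric series. This proves \eqref{err}.

C) Let the index $a$ now include the three fixed functions, so that $\sum\chi_a=1$ on the sphere. Fix a large $R$ and let $|z_*|\le R$. Let $\theta\le C\rho^{-2}$ be a smooth probability density, radial about $z_*$ and supported in $B(z_*,\rho)$. Let $\theta_*$ be a fixed smooth probability density with compact support in the lower half-plane. Solve $\Delta\tau=\theta_*-\theta$ on the sphere, with $\min\tau=0$. Then
\[
0\le\tau\le C\ln(1/\rho),\qquad|\nabla\tau|\le C/|z-z_*|,\qquad\int|\Delta\tau|\le2 .
\]
By subharmonicity, $\int\hat\Phi_a\,\Delta(\chi_a\tau)\ge0$. Also $|\hat\Phi-\hat\Phi_a|\le e_a$. Therefore
\[
\int\hat\Phi\,\theta=-\sum_a\int\hat\Phi\,\Delta(\chi_a\tau)
\le\sum_a\int e_a\bigl(\chi_a|\Delta\tau|+2|\nabla\chi_a||\nabla\tau|+\tau|\Delta\chi_a|\bigr).
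\]
The three fixed functions contribute $O(\ln(1/\rho))$. For the others we use \eqref{err}. The first terms add up to $O(1)$, and the third terms to $O(\ln(1/\rho))$. In the second terms, $|\nabla\tau|\le C/\ell_a$ on $B_a$ unless $\dist(z_*,B_a)<\ell_a$. There are $O(1)$ exceptional discs, and each contributes at most $C\ell_a^{-1}\int_{B_a}|z-z_*|^{-1}\le C$. Thus
\begin{equation}\label{mean}
\int\hat\Phi\,\theta\le C\ln(1/\rho).
\end{equation}

Finally, let $\dist(z_*,Z^0)\ge\rho$, and let $(x,t)$ be so close to $(x_0,t_0)$ that all $z_i$ are within $\rho/2$ of $Z^0$. Then $B(z_*,c\rho)$ lies in some $\hat O_l$, with $c$ independent of $\rho$. Near $Z^0$ this follows as in B), and elsewhere from Theorem \ref{open}. The mean value inequality for $\hat\Phi_l\le\hat\Phi$, together with \eqref{mean} for the radius $c\rho$ and \eqref{close}, proves the estimate at $z_*$. For $|z|>R$ it follows from the maximum principle for $\hat\Phi_1$.
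\end{proof}

Let $q_0(X,T)$ solve \eqref{NLS} with $\e=1$, and let $\Pi$ be a polynomial. We call $q_0$ a {\em finite-gap solution with spectral polynomial} $\Pi$ if there is a traceless matrix $\mathcal L(z;X,T)$, polynomial in $z$, that satisfies $\mathcal L^2=\Pi\one$ and both Lax equations with the Lax pair of $q_0$. Multiple zeros of $\Pi$ correspond to degenerate solutions, such as solitons and rational breathers on a finite-gap background.

\begin{theorem}\label{thq}
Let $q$ be defined by \eqref{rhpm} and \eqref{qm}, and let $K\subset\V$ be compact.
\begin{itemize}
\item[(a)] $|q(x,t,\e)|\le C_K$ for $(x,t)\in K$ and $0<\e\le1$.
\item[(b)] Uniformly over segments $[x_1,x_2]\times\{t\}\subset K$,
\[
\int_{x_1}^{x_2}|q(x,t,\e)|^2dx=4g_1(x_2,t)-4g_1(x_1,t)+O(\e).
\]
So $|q|^2$ converges weakly in $\V$ to the continuous function $4\partial_xg_1$.
\item[(c)] Let $(x_n,t_n)\to(x_0,t_0)\in\V$ and $\e_n\to0$. Then a subsequence of
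\[
q(x_n+\e_nX,\,t_n+\e_nT,\,\e_n)
\]
converges in $C^\infty_{loc}(\R^2)$ to a bounded finite-gap solution with spectral polynomial $P^2y^2$. Here $y^2$ is the polynomial \eqref{curve} of $\mathcal R(x_0,t_0)$. The polynomial $P$ can vanish only at multiple zeros of $Q^0$ that lie in $Z^0$, and at their conjugates. If there are none, that is, away from the breaks, then $P=1$.
\end{itemize}
If $E=\emptyset$, these statements hold in the whole $x,t$ plane.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, \eqref{Phi12} and the Schwarz symmetry, the matrix $me^{2ig\sigma_3/\e}$ is bounded for large $|z|$, uniformly in $K\times(0,1]$. So its coefficient $m^{(1)}+2ig_1\sigma_3/\e$ is bounded. Now (a) and (b) follow from \eqref{qm} and Theorem \ref{C1}.

The matrix $L$ is also uniformly bounded for large $|z|$. By \eqref{lax}, all its derivatives in $X,T$ are bounded on a large circle. Hence a subsequence converges, with all these derivatives, to a solution $L_0(z;X,T)$ of the Lax equations, with $L_0^2=\one$. The corresponding $q$ converge to a bounded solution $q_0$. We show that $\mathcal L=PyL_0$ is a polynomial in $z$, for some $P$ independent of $X,T$.

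Fix $X,T$, and put
\[
L_l=(\psi_j\psi_k^{\top}+\psi_k\psi_j^{\top})\,\Theta,\qquad \Theta=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $L=L_2$ inside $\g$, and $L=-L_1$ outside $\g$. These identities extend $L_2$ and $L_1$ to $E_1$ and $E_2$. By \eqref{two}, $\|L_l\|\le2e^{2\Phi}$ in $O_l$. By Lemma \ref{key} and Theorem \ref{open}, along a further subsequence each $L_l$ converges in $O^0_l\cap\HH$. The limits are bounded away from $Z^0$, and grow at most like a fixed power of $1/\dist(z,Z^0)$ near it.

By \eqref{sum},
\[
L_k+L_l=-2\psi_j\psi_j^{\top}\Theta .
\]
This tends to zero in $D_j^0$, since $|\psi_j|\le e^{\Phi-u_j/\e}$ in $D_j$. Taking $j=3$, we see that the limits of $L_2$ and $-L_1$ agree, and so continue $L_0$ to $\HH\setminus(\Gamma^0\cup Z^0)$. Taking $j=1,2$, we see that $L_0=\mp\lim L_3$ on the two sides of $\Gamma^0$.

Choose the branch of $y$ with cuts on $\Gamma^0$ and its mirror image. Then $yL_0$ is analytic in $\HH\setminus Z^0$. The symmetry $L(\bar z)^*=L(z)$ and the bounds up to $\R$ continue it across $\R\setminus\{\mu_\pm\}$. It is bounded near $\mu_\pm$. So $yL_0$ is rational, and its finite poles lie in $Z^0\cup\overline{Z^0}$ and have order bounded independently of $X,T$.

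It remains to exclude a pole at a simple zero $\alpha$ of $Q^0$. For nearby parameters, choose a conformal coordinate $\xi$ at the corresponding zero of $Q$ such that $\beta_j=-\frac23\Re(\omega_j\xi)^{3/2}$, where the $\omega_j$ are the cube roots of unity. Put $A_j(s)=\omega_j\mathrm{Ai}(\omega_js)$ and
\[
a_j=\bigl(\e^{-1/6}A_j(\e^{-2/3}\xi),\ \e^{1/6}A_j'(\e^{-2/3}\xi)\bigr)^{\top}.
\]
Then $a_1+a_2+a_3=0$, the determinants $\det(a_j,a_k)$ are nonzero constants, and $|a_j|\le C|\xi|^{-1/4}e^{\beta_j/\e}$ for bounded $\xi$.

By \eqref{sum}, the analytic matrix $(\psi_j,\psi_k)(a_j,a_k)^{-1}$ does not depend on the pair $j,k$. At each point of a small fixed circle around $\alpha$, choose a pair with $\beta_j+\beta_k=0$. Lemma \ref{key} then shows that this matrix is uniformly bounded on the circle, and hence inside it. Thus $|\psi_j|\le C|\xi|^{-1/4}e^{\beta_j/\e}$, so that $L_0=O(|z-\alpha|^{-1/2})$. Therefore $yL_0$ has no pole at $\alpha$.
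\end{proof}

Theorem \ref{thq} does not identify the phases of the limiting solution, or the multiplicities in $P$ at a break. These depend on the sequence; see \cite{TVZ1,BT1} for cases in which they have been computed. The theorem concerns the solution defined by $f_0$, and we do not compare that solution with the one for prescribed initial data. We also make no claim about $q$ beyond a singular break.

\end{document}
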